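\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}[1]{\mathrm{P}\left(#1\right)}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\eqd}{\stackrel{\mathsf{D}}{=}}

\title{Poisson Conditioning and Hawkes Clusters:\\ A Short Proof of the Parking Function Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Daw states that, given the size of a Hawkes process cluster, its compensator-transformed epochs are distributed as a uniformly random parking function that has been perturbed by independent uniforms, sorted, and scaled. The original proof computes a conditional density, cuts its support into cells indexed by Dyck paths, and matches the volume of each cell with a count of parking functions. We give a proof with no density, volume, or enumeration. The transformed epochs are the points of a stopped Poisson process, and the cluster has a prescribed size exactly when a fixed window holds the right number of points and these round up to a parking function. The theorem then follows from the order statistics property of the Poisson process. The argument applies to every integrable excitation kernel, and the same conditioning recovers the duration law of the Markovian cluster.

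\medskip
\noindent\textbf{Key words:} Hawkes processes, parking functions, Poisson processes, conditional uniformity, compensators, cluster duration
\end{abstract}

\section{Introduction}

In the point process of \citet{hawkes1971}, every event raises the rate at which later events arrive. \citet{hawkesoakes1974} showed that the process splits into independent \emph{clusters}, each made up of one initial event and all that it triggers. The number of events in a cluster is the total progeny of a Poisson branching process, and its law is classical. The times of the events are harder to describe, since each depends on all of those before it. \citet{daw2024} found that they have a simple form on the clock of the compensator, or integrated intensity. Given that the initial event has $k$ descendants, their transformed epochs are distributed as the sorted entries of $\rho(\pi-U)$. Here $\rho$ is the total mass of the excitation kernel, $\pi$ is a uniformly random parking function of length $k$, and $U$ is a vector of independent standard uniforms. In this paper we ask why a parking function should appear, and the answer gives a short proof of the theorem.

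The proof in \citet{daw2024} reaches parking functions by comparing two calculations.\footnote{Section and result numbers for that paper refer to its arXiv version.} It begins from the joint density of time-changed epochs in \citet{brown2002}, and it applies Bayes' rule and the Borel law of the cluster size to show that the conditional density is constant on a polytope (Lemma~2 there). It then partitions this polytope by Dyck paths (Proposition~1) and describes the uniform law on each cell (Proposition~2). Finally, it evaluates the probability of each cell as an iterated integral and checks that this equals the fraction of parking functions that sort to the cell's path (Proposition~3), using Pollak's enumeration (Lemma~1). We know of no other proof of this theorem. \citet{dawyomtov2024} later obtained a different parking function decomposition, which is set in the original time scale and does not involve the compensator. \citet{dawgoel2026} build on these decompositions to find the mean duration of the Markovian cluster.

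Our proof draws on two older lines of work. The first is the random time change theorem of \citet{meyer1971}, run in reverse to build a point process from Poisson points. This is a standard simulation method \citep[Algorithm~7.4.III]{daley2003}, which \citet{ozaki1979} applied to Hawkes processes. Our closest antecedent is in the concluding section of \citet{daw2024}, which observes that a cluster can be simulated by running a unit-rate Poisson process until its $i$th point exceeds $i\rho$. That remark presents the construction as an alternative sampler, one that gives up control of the cluster size, and does not use it to derive the decomposition. The stopping index itself is familiar as the number of customers in an $M/D/1$ busy period \citep{borel1942}, and conditioning on the number of arrivals in an interval is a classical way to study such periods \citep{tanner1961,takacs1967}.

The second line concerns parking functions, which go back to \citet{konheim1966}, and their ties to uniform samples. \citet{stanleypitman2002} compute the volumes of a family of polytopes, which includes Daw's after a linear change of coordinates, by placing independent uniforms into bins. \citet{chassaing2001} couple parking functions with empirical processes, and \citet{diaconis2017} study a uniform parking function as a uniform function conditioned to park. Our rounding step belongs to this circle of ideas.

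What we add is the observation that these two pieces fit together with nothing in between. We condition the Poisson process on its count in a fixed window \emph{before} imposing the stopping rule, and we leave the resulting points \emph{unsorted}. The stopping rule then turns into the definition of a parking function. Section~\ref{sec:model} sets out the model and the one textbook fact that we need. Section~\ref{sec:stopped} verifies the stopped Poisson construction from first principles (Lemma~\ref{lem:stopped}), and Section~\ref{sec:main} carries out the conditioning (Proposition~\ref{prop:round}). These two arguments are the entire proof of the decomposition (Theorem~\ref{thm:main}). Section~\ref{sec:markov} reuses the conditioning to obtain Daw's formula for the Markovian duration (Theorem~\ref{thm:markov}), and Section~\ref{sec:conc} concludes.

\section{Model and Background}\label{sec:model}

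\subsection{Hawkes Clusters and Their Compensators}

Fix a measurable \emph{excitation kernel} $g:[0,\infty)\to[0,\infty)$. Let $G(t)=\int_0^t g(u)\,\mathrm{d}u$, and suppose that $\rho=\lim_{t\to\infty}G(t)$ is positive and finite. The usual assumption $\rho<1$ makes the cluster almost surely finite, but our proof will not need it. We take $\inf\emptyset=\infty$ throughout.

\begin{definition}[Hawkes Cluster]\label{def:cluster}
The cluster is the point process with an initial epoch $A_0=0$ and later epochs $A_1,A_2,\dots$ that arrive with conditional intensity $\lambda_t=\sum_{j:A_j<t}g(t-A_j)$. An epoch that never arrives is set to $\infty$. The \emph{size} of the cluster is $N=\inf\{i\ge1: A_i=\infty\}$, and its \emph{compensator points} are
\[
\Lambda_i=\int_0^{A_i}\lambda_t\,\mathrm{d}t=\sum_{j=0}^{i-1}G(A_i-A_j),\qquad 0\le i<N .
\]
\end{definition}

As usual, the conditional intensity is the hazard rate of the next epoch given the earlier ones \citep[Section~7.2]{daley2003}. To write this out, suppose that $A_{i-1}<\infty$ and let
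\[
H_i(t)=\sum_{j=0}^{i-1}G(t-A_j),\qquad t\ge A_{i-1}.
\]
Then Definition~\ref{def:cluster} says that
\begin{equation}\label{eq:law}
\PP{A_i>t\mid A_0,\dots,A_{i-1}}=e^{-(H_i(t)-\Lambda_{i-1})},\qquad t\ge A_{i-1},
\end{equation}
and these conditional laws determine the law of the cluster. The kernel will enter our proof only through the following immediate fact:
\begin{equation}\label{eq:H}
H_i \text{ is continuous and nondecreasing,}\qquad H_i(A_{i-1})=\Lambda_{i-1},\qquad \lim_{t\to\infty}H_i(t)=i\rho .
\end{equation}

\subsection{Poisson Order Statistics and Parking Functions}

For $x\in\mathbb{R}^k$, write $\sort(x)=(x_{(1)},\dots,x_{(k)})$ for its nondecreasing rearrangement. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the points of a unit-rate Poisson process, so that the gaps $T_i-T_{i-1}$ are independent $\mathsf{Exp}(1)$ variables. The only outside result in our proof is the \emph{order statistics property}: given that exactly $k$ points lie in a fixed interval $(0,c]$, the vector $(T_1,\dots,T_k)$ is distributed as $k$ sorted independent $\mathsf{Uni}(0,c)$ variables \citep[e.g.,][Chapter~2]{kingman1993}. On the combinatorial side, we need only a definition.

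\begin{definition}[Parking Function]
A vector $\pi$ of $k$ positive integers is a \emph{parking function} if $\pi_{(i)}\le i$ for all $1\le i\le k$. The set of these vectors is denoted by $\PF_k$.
\end{definition}

\section{Compensator Points through a Stopped Poisson Process}\label{sec:stopped}

By \eqref{eq:H}, the first $i$ events can carry the compensator as far as $i\rho$ and no farther. If the compensator is to meet a Poisson point at every event, the cluster must therefore end at the index
\[
K=\inf\{i\ge1: T_i>i\rho\}.
\]
This is the sampler described in the conclusion of \citet{daw2024}. Let us check directly that it has the right law.

\begin{lemma}\label{lem:stopped}
The cluster can be constructed from the Poisson process so that, almost surely, $N=K$ and $\Lambda_i=T_i$ for all $i<N$.
\end{lemma}

\begin{proof}
Discard the null event that $T_i=i\rho$ for some $i\ge1$. Start from $A_0=0$, and suppose that finite epochs $A_0,\dots,A_{i-1}$ have been built from $T_0,\dots,T_{i-1}$, with $\Lambda_{i-1}=T_{i-1}$. Set
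\[
A_i=\inf\{t\ge A_{i-1}: H_i(t)\ge T_i\}.
\]
By \eqref{eq:H}, if $T_i<i\rho$ then $A_i$ is finite and $\Lambda_i=H_i(A_i)=T_i$, while if $T_i>i\rho$ then $A_i=\infty$ and the cluster ends. Moreover, for $t\ge A_{i-1}$,
\[
A_i>t\iff T_i>H_i(t)\iff T_i-T_{i-1}>H_i(t)-\Lambda_{i-1}.
\]
The gap $T_i-T_{i-1}$ is $\mathsf{Exp}(1)$ and independent of $A_0,\dots,A_{i-1}$, so \eqref{eq:law} holds.
\end{proof}

Because the cluster is built from the Poisson points, we have not invoked the random time change theorem. In particular, it does not matter that the compensator may stay bounded or that the intensity may vanish on intervals.

\section{Parking Functions through Rounding}\label{sec:main}

We can now state the main result, which is Theorem~1 of \citet{daw2024} in its joint form.

\begin{theorem}\label{thm:main}
Let $k\ge1$. Let $\pi$ be uniform on $\PF_k$, and let $U=(U_1,\dots,U_k)$ consist of independent $\mathsf{Uni}(0,1)$ variables that are independent of $\pi$. Given $N=k+1$,
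\[
(\Lambda_1,\dots,\Lambda_k)\eqd\rho\cdot\sort(\pi-U).
\]
\end{theorem}

Lemma~\ref{lem:stopped} reduces this to a statement about the Poisson process alone.

\begin{proposition}\label{prop:round}
With $\pi$ and $U$ as in Theorem~\ref{thm:main}, given $K=k+1$ we have $(T_1,\dots,T_k)\eqd\rho\cdot\sort(\pi-U)$.
\end{proposition}

\begin{proof}
The event $K=k+1$ says that $T_i\le i\rho$ for all $i\le k$ and $T_{k+1}>(k+1)\rho$. Hence it equals $B\cap C$, where
\[
B=\{\text{exactly $k$ points lie in }(0,(k+1)\rho]\},\qquad C=\{T_i\le i\rho\text{ for all }i\le k\}.
\]
Condition first on $B$. By the order statistics property, $(T_1,\dots,T_k)$ is then distributed as $\rho\cdot\sort(X)$, where $X_1,\dots,X_k$ are independent $\mathsf{Uni}(0,k+1)$ variables. Round each of these up, writing $p_j=\lceil X_j\rceil$ and $X=p-U$. Then $p$ is uniform on $\{1,\dots,k+1\}^k$, and $U$ is a vector of independent standard uniforms that is independent of $p$.

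Now condition also on $C$, which reads $X_{(i)}\le i$ for all $i\le k$. Rounding up preserves order and $i$ is an integer, so
\[
X_{(i)}\le i\iff p_{(i)}\le i .
\]
Thus $C$ is the event that $p\in\PF_k$. Conditioning on it makes $p$ uniform on $\PF_k$, and it changes neither the law of $U$ nor the independence of $U$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the cluster as in Lemma~\ref{lem:stopped} and apply Proposition~\ref{prop:round}.
\end{proof}

Figure~\ref{fig:cubes} shows why there was nothing to compute. Before sorting, the admissible values of $X$ fill one unit cube for each parking function, and these cubes are equally likely. Sorting folds them onto cells of unequal volume, which are the Dyck path cells of \citet{daw2024}. The multinomial weights in the original proof arise only from this folding.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
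\fill[blue!20] (0,0)--(2,0)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\draw (0,0) grid (3,3);
\node at (0.5,0.5) {\scriptsize $(1,1)$};
\node at (1.5,0.5) {\scriptsize $(2,1)$};
\node at (0.5,1.5) {\scriptsize $(1,2)$};
\draw[->,thick] (3.6,1.5) -- node[above] {sort} (5.2,1.5);
\begin{scope}[xshift=5.8cm]
\fill[blue!20] (0,0)--(1,1)--(1,2)--(0,2)--cycle;
\draw (0,0)--(3,3)--(0,3)--cycle;
\draw (0,1)--(1,1)--(1,3);
\draw (0,2)--(2,2)--(2,3);
\end{scope}
\end{tikzpicture}
\caption{The case $k=2$. Given $B$, the point $X$ is uniform on the $3\times3$ square. The event $C$ keeps the three unit squares labeled by parking functions (left), which sorting folds onto a triangle and a square (right).}
\label{fig:cubes}
\end{figure}

The conditional uniformity of the compensator points and the Borel law of the size were inputs to the original proof. Here they come out as consequences. The classical count $|\PF_k|=(k+1)^{k-1}$ \citep{konheim1966} is needed only to evaluate their constants.

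\begin{corollary}\label{cor:uniform}
Given $N=k+1$, the vector $(\Lambda_1,\dots,\Lambda_k)$ is uniform on
\[
\mathcal{P}_k=\{x\in\mathbb{R}^k: 0<x_1<\dots<x_k,\ x_i<i\rho\text{ for all }i\},
\]
with density $(k+1)!/((k+1)\rho)^k$. Moreover, $\PP{N=k+1}=e^{-(k+1)\rho}((k+1)\rho)^k/(k+1)!$.
\end{corollary}

\begin{proof}
Given $B$, the vector $(T_1,\dots,T_k)$ has constant density $k!/((k+1)\rho)^k$ on the increasing vectors in $(0,(k+1)\rho)^k$. Up to a null set, $C$ restricts it to $\mathcal{P}_k$. Both formulas follow because $\PP{C\mid B}=|\PF_k|/(k+1)^k=1/(k+1)$ and $\PP{B}=e^{-(k+1)\rho}((k+1)\rho)^k/k!$.
\end{proof}

\section{Application to the Exponential Kernel}\label{sec:markov}

Now let $g(t)=\alpha e^{-\beta t}$ with $0<\alpha<\beta$, so that $\rho=\alpha/\beta$. Theorem~2 of \citet{daw2024} writes the \emph{duration} $\tau=A_{N-1}$ as a sum of conditionally independent exponentials, and it is proved there by evaluating a Laplace transform over $\mathcal{P}_k$. Proposition~\ref{prop:round} lets us skip this integral too.

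For this application we use the branching representation of \citet{hawkesoakes1974}. It states that the cluster can be generated by letting each event, say at time $a$, independently bear children at the points of a Poisson process of rate $g(t-a)$ on $t>a$. For the present kernel, each event has a $\mathsf{Pois}(\rho)$ number of children, who arrive after independent $\mathsf{Exp}(\beta)$ delays. The idea of reading the duration from the family tree by memorylessness is not ours; it is described by \citet{dawgoel2026}, following \citet{dawyomtov2024}. Proposition~\ref{prop:round} supplies the conditional law of the offspring counts.

\begin{theorem}\label{thm:markov}
Let $k\ge1$, let $\pi$ be uniform on $\PF_k$, and put $q_i(\pi)=|\{j:\pi_j\le i\}|-i+1$. Let $E_1,\dots,E_k$ be independent $\mathsf{Exp}(1)$ variables that are independent of $\pi$. Given $N=k+1$,
\[
(A_i-A_{i-1})_{1\le i\le k}\eqd\left(\frac{E_i}{\beta\,q_i(\pi)}\right)_{1\le i\le k},
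\qquad\text{and hence}\qquad
\tau\eqd\frac1\beta\sum_{i=1}^k\frac{E_i}{q_i(\pi)} .
\]
\end{theorem}

\begin{proof}
Let $\xi_i$ be the number of children of the event at $A_{i-1}$, and reveal this number when that event occurs. Just after $A_{i-1}$, there are $Q_i=\xi_1+\dots+\xi_i-(i-1)$ revealed children who have not yet arrived. If $Q_i=0$, the cluster ends. Otherwise, given all that has been revealed, their remaining delays are independent $\mathsf{Exp}(\beta)$ variables. The next event thus comes after an $\mathsf{Exp}(\beta Q_i)$ wait and brings an independent $\mathsf{Pois}(\rho)$ count $\xi_{i+1}$. So the epochs can be generated from an i.i.d.\ $\mathsf{Pois}(\rho)$ sequence $(\xi_i)$ and an independent i.i.d.\ $\mathsf{Exp}(1)$ sequence $(E_i)$ by setting
\[
N=\inf\{i\ge1:Q_i\le0\},\qquad A_i-A_{i-1}=\frac{E_i}{\beta Q_i}\quad\text{for }1\le i<N .
\]

Realize $\xi_i$ as the number of Poisson points $T_j$ in $((i-1)\rho,i\rho]$. (This coupling differs from the one in Lemma~\ref{lem:stopped}.) Then $Q_i=|\{j\ge1:T_j\le i\rho\}|-i+1$, so $Q_i\le0$ exactly when $T_i>i\rho$, and $N=K$. Given $K=k+1$, only $T_1,\dots,T_k$ lie in $(0,k\rho]$, and Proposition~\ref{prop:round} gives $(Q_1,\dots,Q_k)\eqd(q_1(\pi),\dots,q_k(\pi))$. This conditioning does not involve the $E_i$, so the result follows.
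\end{proof}

The rates in \citet{daw2024} are written as $i+1-|\{j:\pi_j>k-i\}|$ for $1\le i\le k$. This quantity equals $q_{k-i}(\pi)$. Since $q_0(\pi)=q_k(\pi)=1$, the two lists of rates agree up to order.

\section{Discussion and Conclusion}\label{sec:conc}

The proof accounts for each part of the formula $\rho\cdot\sort(\pi-U)$. Every event extends the reach of the compensator by the same amount $\rho$, so the survival of the cluster depends only on which intervals of length $\rho$ the Poisson points occupy. The inequalities for survival are those that define a parking function. The parking function is uniform because the unsorted Poisson points choose their intervals independently and uniformly. The offsets $U$ remain uniform because survival does not depend on them.

The method also allows other observation windows. \citet{daw2024} suggests that conditional uniformity should persist when observation ends at a prescribed value $c$ of the compensator. Suppose that we stop when the compensator first reaches $c$, where $0<c<(k+1)\rho$. Any cluster with at least $k$ descendants does reach this level. By Lemma~\ref{lem:stopped}, up to a null event, we stop with exactly $k$ descendants if and only if $T_k\le c<T_{k+1}$ and $C$ holds. The order statistics property on $(0,c]$ then shows that the $k$ compensator points are conditionally uniform on $\mathcal{P}_k\cap(0,c)^k$. Conditioning on the count at a fixed \emph{time} is a different matter, because the corresponding window then depends on the points within it. Our argument does not address that question.

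\end{document}
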